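\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal O}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\trdeg}{\operatorname{trdeg}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}
\newtheorem*{defi}{Definition}

\title[The Siegel problem]{The Siegel problem for divisors of positive Iitaka dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The theorems of Siegel and Picard are extended to complements of properly intersecting divisors of positive Iitaka dimension, with the number of divisors conjectured by Levin. The proof rests on a logarithmic Minkowski problem for linear series.
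\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a smooth irreducible projective variety of dimension $n\ge1$ over $\kk=\overline{\mathbb Q}$ or $\kk=\C$. The {\it Iitaka dimension} $\kappa(D)$ of an effective divisor $D$ on $X$ is the transcendence degree of the ring of regular functions on $X\setminus D$. Thus $\kappa(D)\ge1$ says only that some non-constant function has all its poles on $D$. If $\kappa(D)=n$, then $D$ is {\it big}.

Suppose $X$ and $D$ are defined over a number field $K$, and $S$ is a finite set of places containing the archimedean ones. A set of $K$-points of $X\setminus D$ is {\it integral} if each regular function on $X\setminus D$ defined over $K$ has a non-zero constant multiple whose values on the set are $S$-integers. The $S$-integral points of any model form such a set. When $\kk=\overline{\mathbb Q}$, we call $X\setminus D$ {\it degenerate} if no integral set, for any $K$ and $S$, is Zariski dense. When $\kk=\C$, the word means that no holomorphic map $\C\to X\setminus D$ has Zariski dense image.

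The case $n=1$ is classical.

\vskip 6pt
\noindent{\bf Theorems of Siegel and Picard.}
The complement of three points on a curve is degenerate.
\vskip 6pt

In higher dimensions, counting components is not enough, since the boundary of a toric variety can have any number of them. One must ask for some positivity and limit the number of divisors through a point.

\vskip 6pt
\noindent{\bf Siegel problem.}
Let $D=D_1+\cdots+D_r$, where the $D_i$ are effective, $\kappa(D_i)\ge\kappa_0\ge1$, and no $m+1$ of the $D_i$ have a common point. How large must $r$ be to force $X\setminus D$ to be degenerate?
\vskip 6pt

Levin's main Siegel-type and Picard-type conjectures \cite[\S5]{Lev} assert that $r>m+m/\kappa_0$ is enough. The case with the weakest positivity assumption reads as follows.

\vskip 6pt
\noindent{\bf Levin's conjecture for $\kappa_0=1$.}
If $\kappa(D_i)\ge1$ for all $i$ and $r>2m$, then $X\setminus D$ is degenerate.
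\vskip 6pt

Vojta \cite{Voj96} proved that integral points are not dense when the number of components exceeds $n$ plus the Picard number of $X$; see also Noguchi and Winkelmann \cite{NW}. Bounds free of the Picard number go back to the use of the subspace theorem by Corvaja and Zannier \cite{CZ02,CZ04}. Developing their method, Levin \cite{Lev} treated big divisors when $r>2mn$. On surfaces he treated divisors with $\kappa(D_i)\ge1$ and without common components when $r>4\lfloor (m+1)/2\rfloor$. Autissier \cite{Aut09,Aut11} lowered the bound in higher dimensions, and showed that $2n$ {\it ample} divisors that intersect properly suffice when $n\ge2$. Ru and Vojta \cite{RV} extended his filtration to a general inequality for big line bundles. Heier and Levin \cite{HL20} reached nef divisors, under a distribution condition on their classes and with a bound that grows with the number of generators of a cone containing these classes. Their inequalities in subgeneral position \cite{HL23} are expressed through Seshadri constants with respect to a fixed ample divisor. To our knowledge, the conjecture for $\kappa_0=1$ has remained open for every $n\ge3$, even for the components of a simple normal crossings divisor.

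This paper proves it, in all dimensions, for divisors that intersect properly. The empty set is regarded as having infinite codimension.

\begin{theo}\label{main}
Let $D_1,\dots,D_r$ be effective divisors on $X$ such that any $j\le n$ of them meet in codimension at least $j$, and no $m+1$ of them have a common point. Then $X\setminus(D_1+\cdots+D_r)$ is degenerate in each of the following cases:
\begin{enumerate}
\item[(i)] $\kappa(D_i)\ge1$ for all $i$, and $r>2m$;
\item[(ii)] $\kappa(D_i)\ge2$ for all $i$, and $r\ge2m$.
\end{enumerate}
\end{theo}

The divisors need not be nef, and their sum need not be big. Part (i) is optimal for all $m\le n$, as the $2m$ divisors $\{x_j=0\}$, $\{x_j=\infty\}$ on $(\PP^1)^m\times\PP^{n-m}$ show. Part (ii) gives Autissier's number $2n$ with ampleness replaced by $\kappa(D_i)\ge2$.

Divisors that satisfy the intersection hypothesis with $m=n$ are said to be in {\it general position}. For them more is true: Siegel's ``at most two points at infinity'' has a literal extension.

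\begin{theo}\label{twopoints}
Let $D_1,\dots,D_r$ be in general position, and let $f_i$ be a non-constant regular function on $X\setminus D_i$. If $X\setminus(D_1+\cdots+D_r)$ is not degenerate, then
\begin{equation}\label{twice}
|J|\le 2\trdeg_\kk\kk(f_j:j\in J)\qquad\text{for all }J\subset\{1,\dots,r\},
\end{equation}
and there are two points of $X$ such that every $D_i$ contains one of them.
\end{theo}

When nothing is assumed about codimensions we fall short of $2m$, but still obtain a bound that depends on $m$ alone.

\begin{theo}\label{arbitrary}
Let $D_1,\dots,D_r$ be effective divisors with $\kappa(D_i)\ge1$, no $m+1$ of which have a common point. If $r>2m\min\{m,n\}$, then $X\setminus(D_1+\cdots+D_r)$ is degenerate.
\end{theo}

The idea of the proofs comes from the solution of the even logarithmic Minkowski problem by B\"or\"oczky, Lutwak, Yang, and Zhang \cite{BLYZ}. They obtain a convex body with prescribed cone-volumes as an extremal of a logarithmic functional. To rule out degeneration, they order the axes of the body and sum by parts along the resulting flag, using a subspace concentration inequality. Here the growth rate of a linear series will stand for volume, and transcendence degree for the dimension of a subspace.

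\begin{defi}
Let $(W_i)_{i\in I}$ be finitely many finite sets of rational functions on $X$, and for $J\subset I$ let $\rk J$ be the transcendence degree of $\kk(W_j:j\in J)$ over $\kk$. A probability measure $\mu$ on $I$ satisfies the {\it strict subspace concentration inequality} if $\rk I>0$ and
\begin{equation}\label{sci}
\mu(J)<\frac{\rk J}{\rk I}\qquad\text{whenever }\emptyset\ne J\subsetneq I.
\end{equation}
\end{defi}

For ample divisors, multiplicities that make the ``cone-volumes'' equal were found, also by minimization, in Levin's equidegree lemma \cite{Lev}. No concentration can occur in that case. For general divisors such multiplicities need not exist. We pass to a subfamily that satisfies \eqref{sci}, and show that its complement carries no regular functions beyond those algebraic over the ones we started with. The functional can then be minimized, even though the linear series involved may be far from big. The final appeal to the subspace theorem follows \cite{CZ04,Lev,Aut11}.

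The bound $r>m+m/\kappa_0$ for $\kappa_0\ge2$ is not proved here beyond what Theorem~\ref{main}(ii) gives. In particular, the case of $n+2$ ample divisors in general position is left open for $n\ge3$. Example~\ref{toric} shows that for each $\kappa_0\ge2$ this bound is false if neither ampleness nor a condition on codimensions is imposed.

\section{Preliminaries}

We collect notation and the results that will be quoted. The books \cite{Laz}, \cite{BG}, and \cite{Oxl} are references for linear series, heights, and matroids.

We write $\N=\{0,1,2,\dots\}$. For a divisor $M$, let $H^0(M)$ consist of $0$ and the rational functions $f$ with $\dv f+M\ge0$, and let $h^0(M)$ be its dimension. The sheaf $\cO_X(M)$ is viewed as a sheaf of rational functions. By Iitaka's theorem \cite[Corollary 2.1.38]{Laz}, for effective $M$,
\begin{equation}\label{iitaka}
h^0(NM)=O(N^{\kappa(M)})\qquad\text{as }N\to\infty.
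\end{equation}

A {\it polar system} consists of a non-empty finite set $I$ and, for each $i\in I$, a non-constant function $x_i$, with divisor of poles $\Gamma_i$, and a finite set $W_i$ such that $x_i\in W_i\subset H^0(\Gamma_i)$. Any finite set of functions, not all constant, becomes such a $W_i$ when a general linear combination of its members is adjoined as $x_i$. Put
\[
\Gamma=\sum_{i\in I}\Gamma_i,\qquad W=\bigcup_{i\in I}W_i,\qquad d=\rk I,\qquad \rho=\frac{|I|}{d}.
\]
We call $\rho$ the {\it density} of the system. The system is {\it stable} if the uniform probability measure on $I$ satisfies \eqref{sci}; that is, if $|J|<\rho\rk J$ whenever $\emptyset\ne J\subsetneq I$.

For $b\in\Z^I$, write
\[
\Gamma(b)=\sum_i b_i\Gamma_i,\qquad H(b)=H^0(\Gamma(b)),\qquad h(b)=\dim H(b).
\]
Let $(e_i)$ be the standard basis of $\Z^I$. If all the $b_i$ are positive, define
\[
\beta_i(b)=\frac1{b_i\,h(b)}\sum_{u\ge1}h(b-ue_i).
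\]

For integers $1\le q\le m$, the system is in {\it $(q,m)$-position} if any $j\le q$ of the $\Gamma_i$ meet in codimension at least $j$, and no $m+1$ of them have a common point. It is {\it $(q,m)$-heavy} if, in addition, either $\rho>2m/q$, or else $\rho=2m/q$ and $\rk\{i\}\ge2$ for all $i$.

Let $|\cdot|_v$ be a normalized absolute value of a number field over which the objects under discussion are defined, or the usual absolute value of $\C$. Choose Weil functions $\lambda_i\ge1$ for the $\Gamma_i$ at $v$, and write $\lambda=(\lambda_i)_{i\in I}$. Two standard facts will be used; see \cite{Sil}. First,
\begin{equation}\label{weil1}
\min_{j\in J}\lambda_j=O(1)\qquad\text{if }\bigcap_{j\in J}\Gamma_j=\emptyset.
\end{equation}
Second, if $f$ is a global section of $\sum_{c\in A}\cO_X(\Gamma(c))$, with $A\subset\Z^I$ finite, then on $X\setminus\Gamma$,
\begin{equation}\label{weil2}
\log|f|_v\le\max_{c\in A}\,c\cdot\lambda+O(1).
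\end{equation}

Write $\|z\|_v$ for the maximum norm, and let $\ell\ge2$. We need the subspace theorem in the following form \cite[\S7.2]{BG}. For each $v\in S$, let $L_{1,v},\dots,L_{\ell,v}$ be independent linear forms on $K^\ell$, and let $C,\varepsilon>0$. Then the non-zero vectors $z\in K^\ell$ with $S$-integral coordinates and
\begin{equation}\label{schmidt}
\prod_{v\in S}\prod_{j=1}^\ell|L_{j,v}(z)|_v\le C\prod_{v\in S}\|z\|_v^{-\varepsilon}
\end{equation}
lie in finitely many proper subspaces.

Its analytic counterpart is the general form of Cartan's theorem \cite{Ru,Voj97}. Let the coordinates of $z:\C\to\C^\ell\setminus\{0\}$ be linearly independent entire functions, and let $T(R)$ be the mean of $\log\|z\|$ over the circle of radius $R$ about $0$. Then $T(R)\to\infty$. For each finite collection of bases $B$ of the space of linear forms and each $\varepsilon>0$,
\begin{equation}\label{cartan}
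\int_0^{2\pi}\max_B\sum_{L\in B}\log\frac{\|z(Re^{i\vartheta})\|}{|L(z(Re^{i\vartheta}))|}\,\frac{d\vartheta}{2\pi}\le(\ell+\varepsilon)T(R)
\end{equation}
for all $R$ outside a set of finite measure.

Algebraic independence defines a matroid, so two classical theorems apply to it \cite[Chapter 11]{Oxl}. By Rado's theorem, the largest number of algebraically independent functions that can be taken from the sets $W_i$, at most one for each index, is
\begin{equation}\label{rado}
\min_{J\subset I}\big(\rk J+|I\setminus J|\big).
\end{equation}
By Edmonds' theorem \cite{Edm}, a family $f_1,\dots,f_r$ that satisfies \eqref{twice} can be split into two algebraically independent subfamilies.

\begin{lemma}\label{pole}
Suppose $f_j$ is regular on $X\setminus D_j$ for $j\in J$. If the $f_j$ are algebraically independent, then the $D_j$, $j\in J$, have a common point.
\end{lemma}

\begin{proof}
The closure of the graph of $(f_j)$ in $X\times(\PP^1)^J$ projects onto $(\PP^1)^J$. It therefore contains a point $(P,\infty,\dots,\infty)$, and no $f_j$ is regular at $P$.
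\end{proof}

\section{The filtration method}

The arguments of this section are those of Autissier \cite{Aut11}; see also \cite{RV}. Proofs are included because our divisors need not be big and $m$ may exceed $q$.

Fix a polar system in $(q,m)$-position and a vector $b\in\Z^I$ with positive entries. Call a non-empty set $J\subset I$ {\it admissible} if $|J|\le q$ and the $\Gamma_j$, $j\in J$, have a common point. Regard $\N^J$ as a subset of $\Z^I$. For $A\subset\N^J$ with $A+\N^J=A$, let
\[
H_A=H^0\Big(X,\sum_{p\in A}\cO_X(\Gamma(b-p))\Big)\subset H(b).
\]
Only the finitely many minimal elements of $A$ matter in the sum. For non-zero $t\in\N^J$ and $u\in\N$, let $H_{t,u}$ be the space belonging to $A=\{p:t\cdot p\ge u\}$. These spaces decrease from $H_{t,0}=H(b)$. They vanish for large $u$, by Krull's intersection theorem at a common point of the $\Gamma_j$. For $0\ne f\in H(b)$, let $w_t(f)$ be the largest $u$ with $f\in H_{t,u}$.

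\begin{lemma}\label{filtration}
If $J$ is admissible and $0\ne t\in\N^J$, then $H(b)$ has a basis $B_{J,t}$ such that
\[
\sum_{f\in B_{J,t}}w_t(f)\ge h(b)\sum_{j\in J}t_jb_j\beta_j(b).
\]
\end{lemma}

\begin{proof}
We first show that $H_A\cap H_{A'}=H_{A\cap A'}$. Let $P\in X$, and let $J_P$ be the set of $j\in J$ with $P\in\Gamma_j$. Local equations of the $\Gamma_j$, $j\in J_P$, form a regular sequence, since $X$ is smooth and $|J|\le q$. Hence they define a flat homomorphism $\kk[T_j:j\in J_P]\to\cO_{X,P}$. After $\cO_X(\Gamma(b))$ is trivialized, the stalk of the sheaf defining $H_A$ is the extension of the monomial ideal whose exponents form the projection of $A$ to $\N^{J_P}$. This projection commutes with intersections of sets stable under adding $\N^J$, and flat extension commutes with finite intersections of ideals. The assertion follows.

In particular, $H_{t,u}\cap H_{t',u'}\subset H_{t+t',u+u'}$, and so $w_{t+t'}\ge w_t+w_{t'}$. Let $G(t)=\sum_{u\ge1}\dim H_{t,u}$. This is the maximum of $\sum_{f\in B}w_t(f)$ over all bases $B$, and it is attained by every basis adapted to the filtration. Two filtrations have a common adapted basis. Thus $G(t+t')\ge G(t)+G(t')$, and $G(t)\ge\sum_jt_jG(e_j)$. Finally, $H_{e_j,u}=H(b-ue_j)$ gives $G(e_j)=h(b)b_j\beta_j(b)$.
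\end{proof}

\begin{lemma}\label{criterion}
If $\beta_i(b)>m/q$ for all $i\in I$, then $X\setminus\Gamma$ is degenerate.
\end{lemma}

\begin{proof}
Let $\ell=h(b)\ge2$, $\beta=\min_i\beta_i(b)$, and $|b|=\sum_ib_i$. Choose an integer $Q>|b|$ so large that
\[
\varepsilon=\ell\Big(\frac{\beta q}{m}\Big(1-\frac{|b|}Q\Big)-1\Big)>0.
\]
Let $\mathcal B$ be the finite collection of the bases $B_{J,t}$ with all $t_j\le Q$. Let $\phi:X\setminus\Gamma\to\kk^\ell$ be given by a fixed basis of $H(b)$. It has no zeros because $1\in H(b)$. In the arithmetic case, enlarge $K$ and $S$ so that everything is defined over $K$; an integral set remains integral. We claim that for each $v$,
\begin{equation}\label{local}
\min_{B\in\mathcal B}\sum_{f\in B}\log|f(P)|_v\le-\varepsilon\log\|\phi(P)\|_v+O(1),\qquad P\notin\Gamma.
\end{equation}

Given $P$, order $I$ so that the numbers $b_i\lambda_i=b_i\lambda_i(P)$ decrease. Let $J'$ be the longest initial segment whose divisors have a common point. Then $1\le|J'|\le m$, and $b_i\lambda_i=O(1)$ for $i\notin J'$ by \eqref{weil1}. The first $\min\{q,|J'|\}$ indices form an admissible set $J$, and
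\[
\Lambda=\sum_{j\in J}b_j\lambda_j\ge\frac qm\,b\cdot\lambda-O(1).
\]
For $j\in J$ put $t_j=\lfloor Q\lambda_j/\Lambda\rfloor$. Then $t_j\le Q$, $\lambda_j\ge t_j\Lambda/Q$, and $\sum_jt_jb_j\ge Q-|b|>0$. By \eqref{weil2}, each $f\in B_{J,t}$ satisfies
\[
\log|f(P)|_v\le b\cdot\lambda-w_t(f)\Lambda/Q+O(1).
\]
Summing and using Lemma~\ref{filtration}, we get
\[
\sum_{f\in B_{J,t}}\log|f(P)|_v\le\ell\,b\cdot\lambda-\ell\beta\Big(1-\frac{|b|}Q\Big)\Lambda+O(1)\le-\varepsilon\,b\cdot\lambda+O(1).
\]
Since $\log\|\phi(P)\|_v\le b\cdot\lambda+O(1)$, this proves \eqref{local}.

On an integral set, a fixed non-zero multiple of $\phi$ takes $S$-integral values. By \eqref{local}, each of these values satisfies one of finitely many inequalities \eqref{schmidt}. So they lie in finitely many hyperplanes, and the set lies in the zero sets of finitely many non-zero functions in $H(b)$.

If $g:\C\to X\setminus\Gamma$ is holomorphic with Zariski dense image, then $z=\phi\circ g$ has linearly independent coordinates. By \eqref{local}, the left side of \eqref{cartan} is at least $(\ell+\varepsilon)T(R)-O(1)$. This contradicts \eqref{cartan} with $\varepsilon/2$ in place of $\varepsilon$.
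\end{proof}

\section{A minimization problem}

Define the {\it volume} of a polar system at $a\in(0,\infty)^I$ by
\[
V(a)=\liminf_{N\to\infty}N^{-d}\,h(\lfloor Na\rfloor),
\]
where $N$ runs through the real numbers and integer parts are taken coordinatewise. The volume is non-decreasing in each variable and homogeneous of degree $d$. If it is positive and finite, these two properties make it continuous. In that case, for a probability measure $\mu=(\mu_i)$ on $I$, define the logarithmic functional
\[
\Phi_\mu(a)=\frac1d\log V(a)-\sum_{i\in I}\mu_i\log a_i,
\]
which is invariant under dilations. Our problem is to attain
\begin{equation}\label{min}
\inf\{\Phi_\mu(a):a\in(0,\infty)^I\}.
\end{equation}

At a minimizer where $V$ is differentiable, $\frac1d\,a_i\,\partial_iV(a)=\mu_iV(a)$. If $V(a)$ were the volume of a polytope with support numbers $a_i$, the left sides would be its cone-volumes. The sign of $\Phi_\mu$ is opposite to that in \cite{BLYZ}, which reflects the following convexity property. Its first part is Castelnuovo's pencil trick.

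\begin{lemma}\label{pencil}
For $c\in\Z^I$ and $i\in I$, the number
\[
\Delta=h(c+e_i)-2h(c)+h(c-e_i)
\]
is non-negative. Suppose $y\in W_i$ is algebraically independent of $x_i$, and $f_1,\dots,f_k\in H(c+e_i)$ are linearly independent over $\kk(x_i,y)$. Then $\Delta\ge k$.
\end{lemma}

\begin{proof}
Let $\xi,\xi'\in H^0(\Gamma_i)$ be non-zero functions such that the effective divisors $E=\dv\xi+\Gamma_i$ and $E'=\dv\xi'+\Gamma_i$ have no common component. Consider
\[
H(c)\oplus H(c)\to H(c+e_i),\qquad(g,g')\mapsto\xi g+\xi'g'.
\]
If $(g,g')\ne0$ is in the kernel, put $f=g/\xi'=-g'/\xi$. The divisor $\dv f+\Gamma(c-e_i)$ is at least $-E'$ and at least $-E$, so it is effective. Conversely, each $f\in H(c-e_i)$ gives the element $(\xi'f,-\xi f)$ of the kernel. Hence the cokernel has dimension $\Delta$. The choice $\xi=x_i$, $\xi'=1$ shows that $\Delta\ge0$.

For the second part, choose $\kk(x_i,y)$-linear maps $\pi_j:\kk(X)\to\kk(x_i,y)$ with $\pi_j(f_l)=\delta_{jl}$. The elements of the finite-dimensional spaces $\pi_j(H(c))$ have a common denominator $R(x_i,y)$. Choose $\alpha\in\kk$ with $R(\alpha,\cdot)\ne0$. Then choose $\alpha'\in\kk$ so that $R(\alpha,\alpha')\ne0$ and $y-\alpha'$ vanishes on no component of the divisor of zeros of $x_i-\alpha$. None of these components lies in $\Gamma_i$, so we may take $\xi=x_i-\alpha$ and $\xi'=y-\alpha'$. Suppose $\sum_l\gamma_lf_l=\xi g+\xi'g'$ with $\gamma_l\in\kk$ and $g,g'\in H(c)$. Applying $\pi_j$ and evaluating at $(\alpha,\alpha')$ gives $\gamma_j=0$. Thus $f_1,\dots,f_k$ are independent in the cokernel.
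\end{proof}

\begin{lemma}\label{minimizer}
Suppose $V$ is positive and finite, and the infimum \eqref{min} is attained for the uniform measure $\mu$. Then
\[
\sup_b\,\min_{i\in I}\beta_i(b)\ge\frac\rho2,
\]
where $b$ runs through the vectors of positive integers. The inequality is strict if $\rk\{i\}\ge2$ for all $i$.
\end{lemma}

\begin{proof}
Let $a$ be a minimizer and put $b=\lfloor Na\rfloor$. All limits below are taken along one sequence $N\to\infty$ for which $N^{-d}h(b)\to V(a)$. It suffices to prove, for each fixed $i$, that $\liminf\beta_i(b)\ge\rho/2$, with strict inequality if $\rk\{i\}\ge2$.

By Lemma~\ref{pencil}, the function $g(u)=h(b-ue_i)$ is convex on $\Z$. For $t>0$, let $\gamma_N(t)=g(\lceil tb_i\rceil)/g(0)$, so that
\begin{equation}\label{integral}
\beta_i(b)=\int_0^\infty\gamma_N(t)\,dt.
\end{equation}

Fix $t>0$ and $0<\eta<\min\{t,1\}$. Let $a'$ be obtained from $a$ by multiplying $a_i$ by $1-\eta$. From $\Phi_\mu(a')\ge\Phi_\mu(a)$ we have
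\[
V(a')\ge(1-\eta)^{1/\rho}\,V(a).
\]
Let $u_0=b_i-\lfloor Na_i'\rfloor$. Then $u_0/b_i\to\eta$ and $g(u_0)=h(\lfloor Na'\rfloor)$. Therefore the slope $\sigma=(g(0)-g(u_0))/u_0$ satisfies
\begin{equation}\label{slope}
\limsup\frac{\sigma b_i}{g(0)}\le\frac{1-(1-\eta)^{1/\rho}}{\eta}.
\end{equation}
Convexity gives $g(u)\ge g(0)-\sigma u$ for $u\ge u_0$. Take $u=\lceil tb_i\rceil$, use \eqref{slope}, and then let $\eta\to0$. We obtain
\begin{equation}\label{tangent}
\liminf\gamma_N(t)\ge\max\{1-t/\rho,\,0\}.
\end{equation}
Fatou's lemma and \eqref{integral} now yield $\liminf\beta_i(b)\ge\rho/2$.

Suppose $\rk\{i\}\ge2$. Choose a transcendence basis $x_i,y,z_1,\dots,z_{d-2}$ of $\kk(W)$ with $y\in W_i$ and $z_l\in W$. For $0\le u\le b_i/2$, the space $H(b-ue_i)$ contains all monomials in the $z_l$ of degree at most $\min_jb_j/2$. These are linearly independent over $\kk(x_i,y)$. For large $N$ there are at least $2cN^{d-2}$ of them, where $c>0$ depends only on $a$ and $d$. By Lemma~\ref{pencil}, the function $g(u)-cN^{d-2}u^2$ is convex on the integers in $[0,b_i/2]$. Hence
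\[
g(u)\ge g(0)-\sigma u+cN^{d-2}u(u-u_0),\qquad u_0\le u\le b_i/2.
\]
Passing to the limit as before, we find
\[
\liminf\gamma_N(t)\ge1-\frac t\rho+\frac{c\,a_i^2}{V(a)}\,t^2,\qquad 0<t<\frac12.
\]
Thus \eqref{tangent} is strict for all small $t$, and $\liminf\beta_i(b)>\rho/2$.
\end{proof}

\section{Conditions for finite volume}

By \eqref{iitaka}, the volume is finite if $\kappa(\Gamma)=d$. In general $\kappa(\Gamma)$ may be larger: for a single affine coordinate on $\PP^n$ we have $d=1$ and $\kappa(\Gamma)=n$. The extra functions come from base points. We show that for a heavy system the concentration inequality leaves too few base points to produce them.

\begin{theo}\label{finite}
Let $q=\min\{m,n\}$. If a polar system is stable and $(q,m)$-heavy, then $\kappa(\Gamma)=d$.
\end{theo}

\begin{proof}
Since $d\le\kappa(\Gamma)\le n$, we may assume that $d<n$. The functions in $W$ define a rational map $X\dashrightarrow(\PP^1)^W$. Let $Y$ be the closure of its image, so that $\dim Y=d$. Let $Z\subset X\times Y$ be the closure of its graph, and let $\pi:Z\to X$ be the projection.

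We claim that no irreducible $(n-1)$-dimensional subvariety $E$ of $\pi^{-1}(\Gamma)$ dominates $Y$. Suppose one does. Let $B=\pi(E)$, let $c$ be the codimension of $B$ in $X$, and let
\[
J=\{i\in I:B\subset\Gamma_i\}\ne\emptyset.
\]
Since $E$ dominates $Y$, the coordinates $w\in W$ restrict to rational functions on $E$, none identically $\infty$, and these satisfy exactly the algebraic relations that hold on $X$. They generate $\kk(E)$ over $\kk(B)$. For $i\notin J$, the functions in $W_i$ are regular at the generic point of $B$, so their restrictions lie in $\kk(B)$. Consequently,
\begin{equation}\label{fibre}
c-1=\trdeg_{\kk(B)}\kk(E)\le d-\rk(I\setminus J).
\end{equation}

If $c=1$, then $B$ is a component of some $\Gamma_i$. The map $x_i:X\dashrightarrow\PP^1$ is then defined at the generic point of $B$ with value $\infty$, so that $x_i\equiv\infty$ on $E$. This is impossible, and hence $c\ge2$.

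If $c<q$, the position hypothesis gives $|J|\le c$. If $c\ge q$, we use $|J|\le m$. In both cases $|J|\le mc/q$. Using in turn $\rho\ge2m/q$, then $c\ge2$, then \eqref{fibre}, and finally stability, we get
\[
|J|\le\frac mq\,c\le\frac\rho2\,c\le\rho(c-1)\le|I|-\rho\rk(I\setminus J)\le|J|.
\]
So equality holds throughout. This forces $\rho=2m/q$ and $c=2$. By stability it also forces $J=I$, and then $d=c-1=1$. But a heavy system with $\rho=2m/q$ has $d\ge2$. The claim is proved.

For general $y\in Y$, the fibre $Z_y$ is projective of pure dimension $n-d$. By the claim, it meets $\pi^{-1}(\Gamma)$ in codimension at least $2$. Let $f$ be regular on $X\setminus\Gamma$. On the normalization of a component of $Z_y$, the function $f$ is regular outside a set of codimension at least $2$. It is therefore regular everywhere, and so constant. Thus $f$ takes finitely many values on the general fibre, which means that it is algebraic over $\kk(Y)$.
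\end{proof}

\section{Minimizing the logarithmic functional}

We now show that the strict subspace concentration inequality provides a solution of \eqref{min}. The argument is modeled on \cite[Lemma 6.2]{BLYZ}, with a box of monomials in the role of the cross-polytope.

\begin{lemma}\label{box}
Suppose $I=\{1,\dots,s\}$ and $a_1\ge\cdots\ge a_s>0$. Let $d_j=\rk\{1,\dots,j\}$ and $d_0=0$. Then
\[
V(a)\ge d^{-d}\prod_{j=1}^s a_j^{\,d_j-d_{j-1}}.
\]
\end{lemma}

\begin{proof}
Going through $W_1,\dots,W_s$ in order, choose a transcendence basis of $\kk(W)$ that takes $d_j-d_{j-1}$ elements from $W_j$. Consider the monomials in this basis in which each element taken from $W_j$ has exponent at most $Na_j/d$. They are linearly independent and belong to $H(\lfloor Na\rfloor)$. Their number is at least $\prod_j(Na_j/d)^{d_j-d_{j-1}}$.
\end{proof}

\begin{theo}\label{existence}
Suppose $\kappa(\Gamma)=d$, and $\mu$ satisfies the strict subspace concentration inequality. Then $V$ is positive and finite, and the infimum \eqref{min} is attained.
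\end{theo}

\begin{proof}
The first assertion follows from Lemma~\ref{box} and \eqref{iitaka}. By \eqref{sci}, there is a $\tau>0$ such that
\[
\frac{\rk J}d-\mu(J)\ge\tau\qquad\text{whenever }\emptyset\ne J\subsetneq I.
\]
Given $a$, number $I$ so that $a_1\ge\cdots\ge a_s$. Lemma~\ref{box} and summation by parts give
\begin{align*}
\Phi_\mu(a)+\log d&\ge\sum_{j=1}^s\Big(\frac{d_j-d_{j-1}}d-\mu_j\Big)\log a_j\\
&=\sum_{j=1}^{s-1}\Big(\frac{d_j}d-\mu(\{1,\dots,j\})\Big)\log\frac{a_j}{a_{j+1}}\\
&\ge\tau\log\frac{\max_ia_i}{\min_ia_i}.
\end{align*}
Normalize a minimizing sequence by $\max_ia_i=1$. The estimate keeps it in a compact subset of $(0,\infty)^I$. Since $\Phi_\mu$ is continuous, any limit point is a minimizer.
\end{proof}

\section{Degeneracy for the Siegel problem}

The three theorems of the introduction are consequences of the following one.

\begin{theo}\label{core}
Suppose a polar system is $(q,m)$-heavy. Suppose also that either $q=\min\{m,n\}$, or $W_i=\{x_i\}$ and $x_i:X\to\PP^1$ is a morphism for every $i$. Then $X\setminus\Gamma$ is degenerate.
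\end{theo}

\begin{proof}
Among the non-empty sets $J\subset I$ that maximize $|J|/\rk J$, choose one that is minimal under inclusion. The corresponding subsystem is stable. Its density is at least $\rho$, so it is again $(q,m)$-heavy. Enlarging a divisor preserves the degeneracy of its complement. We may therefore assume that the given system is stable.

If $q=\min\{m,n\}$, then $\kappa(\Gamma)=d$ by Theorem~\ref{finite}. In the other case the map $(x_i):X\setminus\Gamma\to\mathbb A^I$ is proper. Every regular function on $X\setminus\Gamma$ is then integral over $\kk[W]$, and again $\kappa(\Gamma)=d$.

By Theorem~\ref{existence}, the problem \eqref{min} has a solution for the uniform measure. Since the system is heavy, Lemma~\ref{minimizer} provides a vector $b$ with $\beta_i(b)>m/q$ for all $i$. Lemma~\ref{criterion} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
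Let $I=\{1,\dots,r\}$ and $q=\min\{m,n\}$. Choose a polar system in which $W_i$ consists of regular functions on $X\setminus D_i$, with $\rk\{i\}\ge2$ in case (ii). The support of $\Gamma_i$ lies in $D_i$, so the system is in $(q,m)$-position.

By Lemma~\ref{pole}, at most $q$ algebraically independent functions can be taken from sets $W_i$ with distinct indices. By \eqref{rado}, there is a set $J\subset I$ with $\rk J+k\le q$, where $k=|I\setminus J|$. Since $r>q$, the set $J$ is not empty. Thus $1\le\rk J\le q-k$, and
\[
\frac{|J|}{\rk J}\ge\frac{r-k}{q-k}\ge\frac rq\ge\frac{2m}q.
\]
The last inequality is strict in case (i). So in both cases the subsystem indexed by $J$ is $(q,m)$-heavy, and Theorem~\ref{core} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twopoints}]
If \eqref{twice} fails for some $J$, then the polar system $W_j=\{f_j\}$, $j\in J$, is $(n,n)$-heavy, and the complement is degenerate by Theorem~\ref{core}. Hence \eqref{twice} holds. By Edmonds' theorem, $f_1,\dots,f_r$ can be split into two algebraically independent subfamilies. Lemma~\ref{pole} gives a common point of the divisors in each of them.
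\end{proof}

\begin{proof}[Proof of Theorem~\ref{arbitrary}]
Choose non-constant functions $x_i$ regular on $X\setminus D_i$. Choose a birational morphism $\pi:X'\to X$, with $X'$ smooth and projective, such that every $x_i$ is a morphism $X'\to\PP^1$. The divisor $\Gamma_i$ of poles of $x_i$ on $X'$ lies in $\pi^{-1}(D_i)$. So the polar system $W_i=\{x_i\}$ on $X'$ is in $(1,m)$-position. By Lemma~\ref{pole}, $d\le\min\{m,n\}$, and hence $\rho>2m$. Theorem~\ref{core} shows that $X'\setminus\Gamma$ is degenerate.

Let $D=D_1+\cdots+D_r$. A Zariski dense entire curve in $X\setminus D$ would lift to $X'\setminus\Gamma$. So would a dense integral set, after the points over which $\pi$ is not an isomorphism are discarded. The lifted set is integral because regular functions on $X'\setminus\Gamma$ descend to regular functions on the normal variety $X\setminus D$.
\end{proof}

We close with the example announced in the introduction.

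\begin{example}\label{toric}
Let $n\ge2$ and $r=n+3$. By a theorem of Gale \cite{Gale}, there are unit vectors $u_1,\dots,u_r$ in $\mathbb R^n$ such that every open hemisphere contains at least two of them. For each $i$, choose a set $U_i$ of $n$ linearly independent integer vectors whose directions are close to $u_i$. By compactness this can be done so that for every $v\ne0$ there are two indices $i$ with $u\cdot v>0$ for all $u\in U_i$.

Let $X$ be a smooth projective toric variety such that none of the linear forms $u\in\bigcup_iU_i$ changes sign on a cone of its fan. Let $D_i$ be the sum of the divisors of poles of the characters $\chi^u$, $u\in U_i$. These characters are algebraically independent, so $\kappa(D_i)=n$. Given a non-zero cone of the fan, take $v$ in its relative interior. For two indices $i$, all $u\in U_i$ are non-negative on the cone, and then $D_i$ misses the corresponding affine chart. Hence at most $m=n+1$ of the $D_i$ pass through any point, and with $\kappa_0=n$ we have
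\[
r=n+3>m+\frac m{\kappa_0}.
\]
Yet the complement of the $D_i$ contains the torus. It is not degenerate: the points with $S$-unit coordinates are dense when the group of $S$-units is infinite, and so is the entire curve $z\mapsto(e^z,e^{z^2},\dots,e^{z^n})$.
\end{example}

\end{document}
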